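\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SA}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Closed formulas for geometric means]{Closed formulas for geometric means of several positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether a geometric mean of several positive operators, in the sense of the ten axioms of Ando, Li and Mathias, can be described in finite terms. The known examples are defined by limit processes or by a transcendental equation. For three and for four variables we give a closed formula, built from sums, products, inverses, square roots and cube roots, which satisfies all ten axioms on every Hilbert space. For any number of variables we construct a geometric mean which is the largest solution of one finite linear matrix inequality with auxiliary variables. On matrices this mean is an algebraic function and the exact solution of a semidefinite program. The construction goes through an operator monotone root of the determinant for positive block operators. In the opposite direction we prove that the Karcher mean has no description of either kind: already for three $2$-by-$2$ matrices it is not a Liouvillian function.
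\end{abstract}

\maketitle

\section{Introduction}

In 1975 Pusz and Woronowicz \cite{PW} found the geometric mean of two positive operators. It has two finite descriptions, a formula in radicals and a linear matrix inequality (LMI):
\begin{equation}\label{eq:two}
A\#B=A^{1/2}\bigl(A^{-1/2}BA^{-1/2}\bigr)^{1/2}A^{1/2}
=\max\left\{Y=Y^*:\begin{bmatrix}A&Y\\Y&B\end{bmatrix}\geq0\right\}.
\end{equation}
It became the model example of the Kubo--Ando theory \cite{KA}, and the search for a counterpart in three or more variables began soon afterwards, see \cite{AMT}. Ando, Li and Mathias \cite{ALM} made the problem precise by listing ten properties, and they produced the first function having all of them. Their mean is the limit of a recursive symmetrization procedure, and so is the mean of Bini, Meini and Poloni \cite{BMP} and Nakamura \cite{Nak}. The third classical solution is the Karcher mean $\Lambda(A_1,\ldots,A_k)$, the unique positive solution $X$ of
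\begin{equation}\label{eq:karcher}
\sum_{i=1}^k\log\bigl(X^{-1/2}A_iX^{-1/2}\bigr)=0.
\end{equation}
It was proposed in \cite{Moa,BH}, shown to be monotone in \cite{LL1}, and extended to operators in \cite{LL2} by way of the power means of \cite{LP}.

As far as we know, no mean of $k\geq3$ variables with the ten properties has been given a description like either half of \eqref{eq:two}. The inductive mean of Sagae and Tanabe \cite{ST} is a finite composition of two-variable means, but it is not symmetric. The early symmetric proposals reviewed in \cite{ALM} miss other axioms. Poloni \cite{Pol} reduced four variables to three, and gave group-theoretic reasons why composing known means should not be expected to simplify matters further. Closed expressions for the Karcher mean are known for special triples \cite{CGL}. Finite LMI descriptions are known for rational powers and for weighted means of two variables \cite{Sag,HNS,FS}.

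A general approach is offered by P\'alfia's several variable L\"owner theorem \cite{Pal}, see also \cite{PTD}. It expresses every positive operator monotone free function through the Schur complement of a linear pencil, and a closed formula for the multivariable means is one of its stated aims. The coefficients of that pencil, however, act on an infinite dimensional space, and the representation comes from the Hahn--Banach theorem and a compactness argument. This leaves the question that we answer here: \emph{can a geometric mean of several variables be given by a finite formula, or by a finite pencil?}

Let $E$ be a complex Hilbert space, $\SA(E)$ the space of bounded self-adjoint operators on $E$ and $\PP(E)$ the cone of invertible positive ones. We drop $E$ when a map is defined for all Hilbert spaces at once. Order, inversion and congruence of tuples $A=(A_1,\ldots,A_k)$ are understood coordinatewise. By a \emph{geometric mean} we shall always mean a map $G:\PP^k\to\PP$ with the ten properties of \cite{ALM}:
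\begin{itemize}
\item[(P1)] $G(A)=(A_1\cdots A_k)^{1/k}$ if the $A_i$ commute;
\item[(P2)] $G(a_1A_1,\ldots,a_kA_k)=(a_1\cdots a_k)^{1/k}G(A)$ for scalars $a_i>0$;
\item[(P3)] $G$ is invariant under all permutations of its variables;
\item[(P4)] $A\leq B$ implies $G(A)\leq G(B)$;
\item[(P5)] $G$ is norm continuous, and $G(A^{(n)})\downarrow G(A)$ strongly if $A^{(n)}\downarrow A$ strongly;
\item[(P6)] $G(C^*AC)=C^*G(A)C$ for invertible $C$;
\item[(P7)] $G$ is jointly concave;
\item[(P8)] $G(A^{-1})=G(A)^{-1}$;
\item[(P9)] $\det G(A)=(\det A_1\cdots\det A_k)^{1/k}$ if $\dim E<\infty$;
\item[(P10)] $\bigl(\frac1k\sum_iA_i^{-1}\bigr)^{-1}\leq G(A)\leq\frac1k\sum_iA_i$.
\end{itemize}
We write $A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$, so that $\#=\#_{1/2}$. Our first result extends the first half of \eqref{eq:two}.

\begin{theoremintro}\label{T:formula}
Let $\omega=e^{2\pi i/3}$. For $X_1,X_2,X_3\in\PP$ put
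\begin{gather*}
S=\frac{X_1+X_2+X_3}{3},\qquad T=\frac{X_1+\omega X_2+\omega^2X_3}{3},\\
H=3\bigl(X_1^{-1}+X_2^{-1}+X_3^{-1}\bigr)^{-1},
\end{gather*}
and
\begin{equation}\label{eq:M}
M(X_1,X_2,X_3)=(S\#H)\,\#_{1/3}\,\bigl((S-T^*S^{-1}T)\#(S-TS^{-1}T^*)\bigr).
\end{equation}
Then
\[
G(A,B,C)=M\bigl(A\#_{2/3}(B\#C),\ B\#_{2/3}(C\#A),\ C\#_{2/3}(A\#B)\bigr)
\]
is a geometric mean of three variables, and
\[
M\bigl((A\#B)\#(C\#D),\ (A\#C)\#(B\#D),\ (A\#D)\#(B\#C)\bigr)
\]
is a geometric mean of the four variables $A,B,C,D$.
\end{theoremintro}

So nine two-variable means and a few inversions are enough for three variables. The second half of \eqref{eq:two} extends to every number of variables.

\begin{theoremintro}\label{T:LMI}
For every $k\geq2$ one can construct a geometric mean $G_k$ and finitely many Hermitian matrices $B_0,\ldots,B_k,C_1,\ldots,C_N$ with entries in $\QQ(i)$ such that, for every Hilbert space $E$ and every $A\in\PP(E)^k$, the operator $G_k(A)$ is the largest $Y\in\SA(E)$ for which the inequality
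\begin{equation}\label{eq:LMI}
B_0\otimes Y\leq\sum_{i=1}^kB_i\otimes A_i+\sum_{j=1}^NC_j\otimes T_j
\end{equation}
has a solution $T_1,\ldots,T_N\in\SA(E)$. In particular, on matrices $G_k$ is an algebraic function, and $G_k(A)$ is the unique optimal $Y$ of the semidefinite program that maximizes $\tr Y$ subject to \eqref{eq:LMI}.
\end{theoremintro}

The Karcher mean cannot serve in either theorem. Recall that a function is \emph{Liouvillian} if it is obtained from rational functions in finitely many steps by solving algebraic equations, taking exponentials and taking indefinite integrals. The precise definition is given in Section~\ref{S:karcher}.

\begin{theoremintro}\label{T:karcher}
Let $k\geq3$, and for real $a$ let
\[
A(a)=\begin{bmatrix}e^a&0\\0&e^{-a}\end{bmatrix},\qquad
B_\pm=\frac14\begin{bmatrix}5&\pm3\\ \pm3&5\end{bmatrix}.
\]
The upper left entry of the $k$-variable Karcher mean $\Lambda(A(a),\ldots,A(a),B_+,B_-)$ is not a Liouvillian function of $a$ on any open interval. Consequently $\Lambda$ is not given by any finite formula in sums, products, inverses, powers, exponentials and logarithms of matrices, and it has no representation of the form \eqref{eq:LMI} with finite coefficient matrices.
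\end{theoremintro}

We describe the proofs. The difficulty in Theorems~\ref{T:formula} and~\ref{T:LMI} is to have symmetry, monotonicity and the determinant identity at the same time. Averaging a non-symmetric mean over permutations keeps the first two and loses the third. Gaussian elimination, on the other hand, is monotone and preserves the product of the determinants. In Section~\ref{S:formula} we apply it to $\diag(X_1,\ldots,X_p)$ in the Fourier basis, where a cyclic shift of the variables does not change the pivots. Climbing a composition series then gives a closed formula invariant under any solvable group, in particular under $S_3$ and $S_4$. The two triples inserted into $M$ are not new: the first is one step of the iteration of \cite{BMP,Nak}, and the second is Poloni's \cite{Pol}. What is new is the map $M$, which replaces their infinite iterations.

For $k\geq5$ the group $S_k$ is not solvable and another idea is needed. In Section~\ref{S:det} we strengthen the statement to one about full positive block operators, for which we construct a monotone and symmetric root of the determinant by induction. The inductive step eliminates only the one direction fixed by $S_k$ and feeds the remaining Schur complement back into a fixed point equation. The weight of the feedback is chosen so that all unknown determinants cancel. The equation is solved by the contraction argument that Lim and P\'alfia \cite{LP} used for power means. Section~\ref{S:LMI} shows that all these operations preserve the existence of a finite LMI for the hypograph. Theorem~\ref{T:karcher} is proved in Section~\ref{S:karcher} by a descent in differential fields in the manner of Rosenlicht \cite{Ros}, which ends in a contradiction with a theorem of Ax \cite{Ax}.

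Two limitations should be stated. For $k\geq5$ our mean is algebraic, but we do not know whether some fully symmetric mean can be written in radicals. Also, the size of the pencil in \eqref{eq:LMI} grows faster than $k!$, so Theorem~\ref{T:LMI} makes no claim of efficiency for large $k$.

\section{Constructible maps, hypographs and linear pencils}\label{S:LMI}

Besides \eqref{eq:two} we use the following standard facts, see \cite{Bha,KA}. For $P,Q\in\PP$, $s,t\in[0,1]$ and $a,b>0$ we have $P\#_tQ=Q\#_{1-t}P$ and
\begin{gather*}
(aP)\#_t(bQ)=a^{1-t}b^t\,P\#_tQ,\qquad (P\#_tQ)^{-1}=P^{-1}\#_tQ^{-1},\\
(P\#_sQ)\#(P\#_tQ)=P\#_{(s+t)/2}Q.
\end{gather*}
If $P$ and $Q$ commute then $P\#_tQ=P^{1-t}Q^t$. In finite dimensions $\det(P\#_tQ)=(\det P)^{1-t}(\det Q)^t$.

Our maps will act on tuples of block operators. For a finite sequence $\mathbf m=(m_1,\ldots,m_s)$ of positive integers put
\[
\PP_{\mathbf m}(E)=\PP(E^{m_1})\times\cdots\times\PP(E^{m_s}),
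\]
and define $\SA_{\mathbf m}(E)$ in the same way. A scalar matrix $U$ acts on $E^m$ as $U\otimes I$. If $C:E'\to E$ is a bounded operator, then $C^*XC$ is obtained by applying $C^*(\cdot)C$ to every operator entry of $X$.

\begin{lemma}[cf.\ \cite{LP}]\label{L:fixed}
Let $0<\theta<1$ and let $\Phi:\PP_{\mathbf m}(E)\to\PP_{\mathbf m}(E)$ be a monotone map with $\Phi(cZ)=c^\theta\Phi(Z)$ for all $c>0$. Then $\Phi$ has a unique fixed point $Z_*$, and $Z\leq\Phi(Z)$ implies $Z\leq Z_*$.
\end{lemma}
\begin{proof}
The Thompson metric $d(Z,Z')=\log\min\{c\geq1:c^{-1}Z\leq Z'\leq cZ\}$ is complete and induces the norm topology \cite{Tho}. The assumptions give $d(\Phi(Z),\Phi(Z'))\leq\theta\,d(Z,Z')$. So there is a unique fixed point, and it is the limit of every orbit. If $Z\leq\Phi(Z)$, then the orbit of $Z$ is increasing.
\end{proof}

\begin{definition}[Constructible maps]\label{D:constr}
The \emph{basic maps} are the following:
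\begin{itemize}
\item[(1)] the coordinate projections of a tuple, $(P,Q)\mapsto P\oplus Q$, and $Q\mapsto cQ$ for a scalar $c>0$;
\item[(2)] $Q\mapsto U^*QU$ for an invertible scalar matrix $U$;
\item[(3)] the compression $Q\mapsto Q_{22}$ and the Schur complement
\[
Q\mapsto Q/Q_{11}:=Q_{22}-Q_{21}Q_{11}^{-1}Q_{12},
\]
taken with respect to a partition of the coordinates of $E^m$ into two nonempty sets;
\item[(4)] $(P,Q)\mapsto P\#_tQ$ for a rational $t\in(0,1)$.
\end{itemize}
A map $F:\PP_{\mathbf m}\to\PP_{\mathbf l}$ is \emph{explicit} if it is obtained from basic maps by finitely many compositions and pairings $X\mapsto(F_1(X),F_2(X))$. It is \emph{constructible} if the following operation is allowed as well, finitely many times. Given a monotone map $\Phi:\PP_{\mathbf m}\times\PP_{\mathbf l}\to\PP_{\mathbf l}$ which has already been constructed and satisfies $\Phi(X,cZ)=c^\theta\Phi(X,Z)$ for a fixed $\theta\in(0,1)$, form the map that sends $X$ to the unique solution $Z$ of $Z=\Phi(X,Z)$. We say that $F$ is constructible \emph{over $\QQ$} if all scalars $c$ and matrices $U$ used in (1) and (2) are rational.
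\end{definition}

By a \emph{linear pencil} in a tuple $W$ of self-adjoint block operators we mean an expression $\cL(W)=\sum_jL_j\otimes W_j$ with self-adjoint values. Here $W_j$ runs through the operator entries of $W$, and the $L_j$ are finite scalar matrices that do not depend on $E$.

\begin{definition}[LMI representation]
A linear pencil $\cL(X,Y,T)$, where $T$ is a finite tuple of auxiliary self-adjoint block variables, \emph{represents} $F:\PP_{\mathbf m}\to\PP_{\mathbf l}$ if the following hold for every $E$:
\begin{itemize}
\item[(L1)] for $X\in\PP_{\mathbf m}(E)$ and $Y\in\SA_{\mathbf l}(E)$ we have $Y\leq F(X)$ if and only if $\cL(X,Y,T)\geq0$ for some $T$;
\item[(L2)] $\cL(X,0,0)\geq0$ whenever $X\geq0$.
\end{itemize}
\end{definition}

By (L2), the inequality $\cL(X,Y,T)\geq0$ persists when the self-adjoint tuple $X$ is increased.

\begin{proposition}\label{P:LMI}
Every constructible map is represented by a linear pencil. If the map is constructible over $\QQ$, then the pencil can be taken with rational coefficients.
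\end{proposition}
\begin{proof}
We follow the construction of the map. In each case (L2) and the statement on the coefficients can be read off from the pencil, so we only check (L1).

The maps in (1) and (2) and the compressions are linear and positive, and we take $\cL=F(X)-Y$. The Schur complement is represented by $Q-(0\oplus Y)$.

For $t=p/q$ with $0<p<q$ we use the pencil
\[
(T_p-Y)\oplus\bigoplus_{j=1}^{q-1}\begin{bmatrix}T_{j-1}&T_j\\T_j&T_{j+1}\end{bmatrix},\qquad T_0:=P,\quad T_q:=Q;
\]
smaller ones can be found in \cite{Sag,FS}. Put $\Gamma_j=P\#_{j/q}Q$. If $Y\leq\Gamma_p$, then $T_j=\Gamma_j$ is a solution by \eqref{eq:two}. Conversely, given a solution, let $c_j$ be the least $c\geq1$ with $T_j\leq c\Gamma_j$. By \eqref{eq:two},
\[
T_j\leq(c_{j-1}\Gamma_{j-1})\#(c_{j+1}\Gamma_{j+1})=\sqrt{c_{j-1}c_{j+1}}\;\Gamma_j.
\]
So $\log c_j$ is a convex sequence that vanishes at $j=0$ and $j=q$. Hence $c_p=1$ and $Y\leq\Gamma_p$.

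Let $\cL_1,\cL_2$ represent $F_1,F_2$. Their direct sum represents the pairing. For $F_2\circ F_1$ take $\cL_1(X,V,T_1)\oplus\cL_2(V,Y,T_2)$ with a new auxiliary variable $V$. If $Y\leq F_2(F_1(X))$, we get a solution with $V=F_1(X)$. Conversely, any solution has $V\leq F_1(X)$. By (L2) we get $\cL_2(F_1(X),Y,T_2)\geq0$, and so $Y\leq F_2(F_1(X))$.

Finally let $\cL$ represent $\Phi$, and let $Z_*$ solve $Z_*=\Phi(X,Z_*)$. Take the pencil
\[
\cL((X,Z),Z,T)\oplus(Z-Y)
\]
with $Z$ auxiliary. If $Y\leq Z_*$, there is a solution with $Z=Z_*$. Conversely, given a solution, let $c$ be the least number $\geq1$ with $Z\leq cZ_*$. By (L2) we have $\cL((X,cZ_*),Z,T)\geq0$, so $Z\leq\Phi(X,cZ_*)=c^\theta Z_*$. This forces $c=1$, and $Y\leq Z\leq Z_*$.
\end{proof}

\begin{proposition}\label{P:properties}
Let $F$ be constructible.
\begin{itemize}
\item[(a)] $F$ is monotone, concave and positively homogeneous, and $F(C^*XC)=C^*F(X)C$ for invertible $C$.
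\item[(b)] $F(x\otimes I_E)=F(x)\otimes I_E$ for $x\in\PP_{\mathbf m}(\CC)$.
\item[(c)] $F$ has the continuity properties stated in {\rm(P5)}.
\item[(d)] The dual map $F^\dagger(X):=F(X^{-1})^{-1}$ is constructible. It is explicit, or constructible over $\QQ$, if $F$ is.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $\cL$ represent $F$. Monotonicity follows from (L1) and (L2), while concavity and homogeneity follow from (L1) and the linearity of $\cL$. We also have $\cL(C^*WC)=C^*\cL(W)C$. Hence
\begin{equation}\label{eq:transformer}
C^*F(X)C\leq F(C^*XC)
\end{equation}
for every $C:E'\to E$ that is bounded below. If $C$ is invertible, we apply this also to $C^{-1}$ and get equality.

(b) Tensoring a solution of the LMI with $I_E$ gives $F(x\otimes I_E)-F(x)\otimes I_E\geq0$. By \eqref{eq:transformer} the compression of this difference by any isometry $C:\CC\to E$ is zero. So the difference is zero.

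(c) A monotone homogeneous map does not expand the Thompson metric, so it is norm continuous. The basic maps are strongly continuous on order intervals $cI\leq X\leq c'I$ with $c>0$. Continuity along decreasing sequences passes to pairings and compositions of monotone maps. Suppose that $\Phi$ has this property, that $F(X)$ is the fixed point of $\Phi(X,\cdot)$, and that $X^{(n)}\downarrow X$. Then $F(X^{(n)})$ decreases to some $Z\geq F(X)$. In the limit $Z=\Phi(X,Z)$, so $Z=F(X)$.

(d) Duality fixes projections, direct sums and $\#_t$. It replaces $c$ by $c^{-1}$ and $U$ by $(U^*)^{-1}$. It exchanges the two maps in (3), because $(Q^{-1})_{22}=(Q/Q_{11})^{-1}$. It commutes with pairing and composition. Finally $\Phi^\dagger$ is monotone and has the same exponent $\theta$ as $\Phi$, and its fixed point map is the dual of that of $\Phi$.
\end{proof}

\section{The closed formula in three and four variables}\label{S:formula}

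By Proposition~\ref{P:properties}, every constructible map $\PP^k\to\PP$ satisfies (P4)--(P7). It is convenient to divide the remaining axioms between two kinds of maps.

\begin{definition}
A \emph{premean} is a constructible map $F:\PP^k\to\PP$ satisfying (P1), (P2) and (P9). An \emph{average} is a constructible map $M:\PP^p\to\PP$ satisfying (P9) and $M(X,\ldots,X)=X$.
\end{definition}

Every premean is an average. The inductive means of \cite{ST}, defined by $J_1(A_1)=A_1$ and $J_k(A)=J_{k-1}(A_1,\ldots,A_{k-1})\#_{1/k}A_k$, are explicit premeans.

\begin{lemma}\label{L:assemble}
Let $F,F_1,\ldots,F_p$ be premeans of $k$ variables and let $M$ be an average of $p$ variables.
\begin{itemize}
\item[(a)] $M(F_1,\ldots,F_p)$ is a premean.
\item[(b)] $F\#F^\dagger$ is a premean satisfying {\rm(P8)}. It is invariant under every permutation that leaves $F$ invariant.
\item[(c)] If $F$ satisfies {\rm(P8)} and is invariant under a transitive group $\Gamma\leq S_k$, then $F$ satisfies all ten axioms, except possibly {\rm(P3)}.
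\end{itemize}
\end{lemma}
\begin{proof}
(a) At a commuting tuple all the $F_j$ take the same value, which gives (P1). Rescaling the variables multiplies all the $F_j$ by the same factor, so (P2) follows from the homogeneity of $M$. Property (P9) is immediate.

(b) The dual $F^\dagger$ is a premean with the same symmetries as $F$. Now use (a) and $(F\#F^\dagger)^\dagger=F^\dagger\#F=F\#F^\dagger$.

(c) Only (P10) is left. Let $S=\frac1k\sum_iA_i$. By invariance, concavity and transitivity,
\[
F(A)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}F(\gamma\cdot A)\leq F(S,\ldots,S)=S.
\]
The lower bound follows from this by (P8).
\end{proof}

Every $Q\in\PP(E^p)$ has a unique factorization $Q=L\diag(D_1,\ldots,D_p)L^*$ in which $L$ is block lower triangular with identities on the diagonal. We call the $D_l$ the \emph{pivots} of $Q$. If $Q_{[l]}$ is the leading $l$-by-$l$ block of $Q$, then $D_1=Q_{[1]}$ and $D_l=Q_{[l]}/Q_{[l-1]}$. So the pivots are explicit maps.

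\begin{lemma}\label{L:fourier}
Let $\zeta=e^{2\pi i/p}$. For $X\in\PP^p$ let $D_1(X),\ldots,D_p(X)$ be the pivots of
\[
\widehat X=\Bigl[\frac1p\sum_{j=1}^p\zeta^{(j-1)(m-l)}X_j\Bigr]_{l,m=1}^p.
\]
The maps $D_l$ are explicit and invariant under cyclic shifts of the variables, and $D_l(Y,\ldots,Y)=Y$. If $\dim E<\infty$, then $\prod_l\det D_l(X)=\prod_j\det X_j$.
\end{lemma}
\begin{proof}
We have $\widehat X=U^*\diag(X_1,\ldots,X_p)U$ with the unitary Fourier matrix $U=p^{-1/2}[\zeta^{(j-1)(m-1)}]_{j,m}$. This shows that the $D_l$ are explicit and gives the last two assertions. Replacing each $X_j$ by $X_{j+1}$, with indices modulo $p$, multiplies the $(l,m)$ entry of $\widehat X$ by $\zeta^{l-m}$. Thus $\widehat X$ is conjugated by the diagonal scalar unitary $V=\diag(\zeta^l)$. This replaces the triangular factor $L$ by $VLV^*$ and leaves the pivots unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
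For $p=3$ we have
\[
\widehat X=\begin{bmatrix}S&T&T^*\\T^*&S&T\\T&T^*&S\end{bmatrix}.
\]
Put $D_+=S-T^*S^{-1}T$ and $D_-=S-TS^{-1}T^*$. The first two pivots are $D_1=S$ and $D_2=D_+$. Since $U$ is unitary,
\[
\widehat{X^{-1}}=\widehat X^{-1}=(L^*)^{-1}\diag(D_1^{-1},D_2^{-1},D_3^{-1})L^{-1}.
\]
The factor $(L^*)^{-1}$ is upper triangular. So $D_3^{-1}$ and $D_2^{-1}$ are the first two pivots of $\widehat{X^{-1}}$ when the elimination starts from the lower right corner. This says that
\begin{equation}\label{eq:dual}
D_3(X)^{-1}=S(X^{-1})=H(X)^{-1},\qquad D_+(X)^{-1}=D_-(X^{-1}).
\end{equation}
In particular the three pivots of $\widehat X$ are $S$, $D_+$ and $H$.

Exchanging $X_2$ and $X_3$ replaces $T$ by $T^*$, so it exchanges $D_+$ and $D_-$. Hence $D_-$ is explicit too, and so is the map $M$ in \eqref{eq:M}. A cyclic shift multiplies $T$ by a cube root of unity and fixes both $D_+$ and $D_-$. Therefore $M$ is symmetric. By \eqref{eq:dual} we have $S^\dagger=H$ and $D_-^\dagger=D_+$, so $M^\dagger=M$.

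Clearly $M(Y,Y,Y)=Y$. Lemma~\ref{L:fourier}, applied to $(X_1,X_2,X_3)$ and to $(X_1,X_3,X_2)$, gives $\det S\det D_\pm\det H=\prod_j\det X_j$. Hence
\[
\det M(X)=(\det S\det H)^{1/3}(\det D_+\det D_-)^{1/6}=\Bigl(\prod_j\det X_j\Bigr)^{1/3}.
\]
So $M$ is a symmetric self-dual average.

In each of the two formulas of the theorem, the three arguments of $M$ are self-dual premeans, and a permutation of the variables permutes these three arguments. By Lemma~\ref{L:assemble}(a) the composite is a premean, and it satisfies (P3) and (P8). Lemma~\ref{L:assemble}(c) completes the proof.
\end{proof}

The same method works for every solvable group of symmetries.

\begin{proposition}\label{P:solvable}
For every transitive solvable group $\Gamma\leq S_k$ there is an explicit $\Gamma$-invariant map $\PP^k\to\PP$ satisfying all ten axioms, except possibly {\rm(P3)}.
\end{proposition}
\begin{proof}
By Lemma~\ref{L:assemble}(b) and (c) it is enough to find an explicit $\Gamma$-invariant premean. We do this for all solvable $\Gamma$, transitive or not, by induction on the order. For the trivial group take $J_k$. Otherwise choose a normal subgroup $N$ of prime index $p$, an element $\gamma\in\Gamma\setminus N$ and an explicit $N$-invariant premean $F$. The premeans $F_j(A)=F(\gamma^j\cdot A)$, $1\leq j\leq p$, are $N$-invariant because $N$ is normal, and $\gamma$ permutes them cyclically. By Lemma~\ref{L:fourier}, the map $X\mapsto J_p(D_1(X),\ldots,D_p(X))$ is an explicit average which is invariant under cyclic shifts. Its composition with $(F_1,\ldots,F_p)$ is the required premean.
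\end{proof}

\section{A noncommutative determinant and the LMI formula}\label{S:det}

Recall that a \emph{monomial} matrix is the product of a permutation matrix and an invertible diagonal matrix. The following theorem provides a version of $Q\mapsto(\det Q)^{1/m}$ for positive matrices with noncommuting entries. By Proposition~\ref{P:properties} it is operator monotone and satisfies Minkowski's inequality $\Delta_m(P+Q)\geq\Delta_m(P)+\Delta_m(Q)$.

\begin{theorem}\label{T:det}
For every $m\geq1$ there is a map $\Delta_m:\PP(E^m)\to\PP(E)$, constructible over $\QQ$, such that
\begin{itemize}
\item[(a)] $\Delta_m(U^*QU)=|\det U|^{2/m}\Delta_m(Q)$ for every monomial scalar matrix $U$;
\item[(b)] $\det\Delta_m(Q)=(\det Q)^{1/m}$ if $\dim E<\infty$;
\item[(c)] $\Delta_m(\diag(A_1,\ldots,A_m))=(A_1\cdots A_m)^{1/m}$ for commuting $A_i\in\PP(E)$.
\end{itemize}
\end{theorem}

The main step of the induction is the next lemma.

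\begin{lemma}\label{L:step}
Let $m\geq2$ and suppose that $\Delta_{m-1}$ has been constructed. Then there is a symmetric average $M_m$ of $m$ variables which is constructible over $\QQ$.
\end{lemma}
\begin{proof}
For $Z\in\PP^m$ and $1\leq i\leq m$ put
\[
\Sigma(Z)=Z_1+\cdots+Z_m,\qquad
R_i(Z)=\bigl[\delta_{pq}Z_p-Z_p\Sigma(Z)^{-1}Z_q\bigr]_{p,q\neq i}.
\]
Let $U_i$ be the integer matrix whose columns are $e_1+\cdots+e_m$, followed by the standard basis vectors $e_p$ with $p\neq i$. Then $\det U_i=\pm1$ and
\[
U_i^*\diag(Z_1,\ldots,Z_m)U_i=
\begin{bmatrix}\Sigma(Z)&(Z_q)_{q\neq i}\\(Z_p)_{p\neq i}&\diag(Z_p)_{p\neq i}\end{bmatrix}.
\]
The Schur complement of the upper left entry is $R_i(Z)$. So $\Sigma$ and $R_i$ are constructible over $\QQ$, and in finite dimensions
\begin{equation}\label{eq:tree}
\det\Sigma(Z)\,\det R_i(Z)=\prod_{j=1}^m\det Z_j\qquad\text{for every }i.
\end{equation}

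Let $\theta=(m-1)/m$. Given $X\in\PP^m$, consider the system
\begin{equation}\label{eq:system}
Z_i=(mX_i)\,\#_\theta\,\Delta_{m-1}(R_i(Z)),\qquad 1\leq i\leq m.
\end{equation}
Its right hand side is constructible over $\QQ$, hence monotone, and it is homogeneous of degree $\theta$ in $Z$. By Lemma~\ref{L:fixed} there is a unique solution $Z\in\PP^m$. We define
\[
M_m(X)=\frac1m\Sigma(Z).
\]
By Definition~\ref{D:constr} this map is constructible over $\QQ$.

A permutation of the $Z_j$ permutes the operators $R_i(Z)$ in the same way, up to conjugation by permutation matrices, and $\Delta_{m-1}$ is invariant under such conjugations. By uniqueness, a permutation of the $X_j$ therefore permutes the solution of \eqref{eq:system}. So $M_m$ is symmetric.

If all $Z_j=I$, then $R_i(Z)=\rho\otimes I$, where $\rho=[\delta_{pq}-1/m]$ is a scalar matrix of size $m-1$ and determinant $1/m$. By Theorem~\ref{T:det}(b) with $E=\CC$ and Proposition~\ref{P:properties}(b), we get $\Delta_{m-1}(R_i(Z))=m^{-1/(m-1)}I$. Thus $Z=(I,\ldots,I)$ solves \eqref{eq:system} for $X=(I,\ldots,I)$. Hence $M_m(I,\ldots,I)=I$, and congruence invariance gives $M_m(Y,\ldots,Y)=Y$.

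Finally let $\dim E<\infty$. Take determinants in \eqref{eq:system} and raise them to the power $m$. Since $m(1-\theta)=1$ and $m\theta=m-1$, Theorem~\ref{T:det}(b) for $m-1$ and \eqref{eq:tree} give
\[
(\det Z_i)^m=\det(mX_i)\det R_i(Z)=\frac{\det X_i}{\det M_m(X)}\prod_{j=1}^m\det Z_j.
\]
When these $m$ equations are multiplied together, the determinants of the $Z_j$ cancel. What remains is $(\det M_m(X))^m=\prod_i\det X_i$, which is (P9).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:det}]
Put $\Delta_1(Q)=Q$. Let $m\geq2$ and $\theta=(m-1)/m$, and let $M_m$ be given by Lemma~\ref{L:step}. For $Q\in\PP(E^m)$ write $Q/Q_{ii}\in\PP(E^{m-1})$ for the Schur complement of the $i$th diagonal entry, and define
\begin{equation}\label{eq:recursion}
Y_i(Q)=Q_{ii}\,\#_\theta\,\Delta_{m-1}(Q/Q_{ii}),\qquad
\Delta_m(Q)=M_m(Y_1(Q),\ldots,Y_m(Q)).
\end{equation}
This map is constructible over $\QQ$.

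Conjugating $Q$ by a permutation matrix permutes the $Y_i(Q)$, so it does not change $\Delta_m(Q)$. Now let $U=\diag(u_1,\ldots,u_m)$, and let $U'$ be obtained by deleting $u_i$. Passing from $Q$ to $U^*QU$ multiplies $Q_{ii}$ by $|u_i|^2$ and replaces $Q/Q_{ii}$ by $U'^*(Q/Q_{ii})U'$. So $Y_i(Q)$ is multiplied by $|u_i|^{2/m}|\det U'|^{2/m}=|\det U|^{2/m}$. This factor does not depend on $i$, and (a) follows from the homogeneity of $M_m$.

For every $i$ we have $(\det Y_i(Q))^m=\det Q_{ii}\det(Q/Q_{ii})=\det Q$, which gives (b). In the situation of (c), the induction hypothesis shows that every $Y_i(Q)$ equals $(A_1\cdots A_m)^{1/m}$. Hence so does $\Delta_m(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:LMI}]
By Theorem~\ref{T:det}, the map $F(A)=\Delta_k(\diag(A_1,\ldots,A_k))$ is a symmetric premean. By Lemma~\ref{L:assemble},
\[
G_k:=F\#F^\dagger
\]
is a geometric mean, and it is constructible over $\QQ$. Proposition~\ref{P:LMI} represents it by a pencil with rational coefficients. Splitting the off-diagonal entries of the auxiliary block variables into real and imaginary parts brings the LMI to the form \eqref{eq:LMI}.

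If $\dim E<\infty$, then the set $\{(A,Y):Y\leq G_k(A)\}$ is a projection of a semialgebraic set. By the Tarski--Seidenberg theorem the graph of $G_k$ is semialgebraic. So the real and imaginary parts of the entries of $G_k(A)$ are algebraic functions of those of $A$. The last assertion holds because $Y\leq G_k(A)$ and $\tr Y=\tr G_k(A)$ imply $Y=G_k(A)$.
\end{proof}

\begin{remark}
With $W_i=\Delta_{m-1}(R_i(Z))$, the system \eqref{eq:system} reads $Z_i(W_i^{-1}Z_i)^{m-1}=mX_i$. The other two-variable means in the construction can be rewritten in the same way. So $G_k(A)$ is one component of the unique positive solution of a finite system of noncommutative rational equations with rational coefficients.
\end{remark}

Means of this kind come arbitrarily close to the Karcher mean. To see this we use a deformation which appears in \cite{LLY,LP}.

\begin{corollary}\label{C:approx}
For rational $t\in(0,1)$ let $G_{k,t}(A)$ be the unique solution $Z\in\PP$ of
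\[
Z=G_k(Z\#_tA_1,\ldots,Z\#_tA_k).
\]
Then $G_{k,t}$ is a geometric mean with a representation \eqref{eq:LMI}, and $G_{k,t}(A)\to\Lambda(A)$ strongly as $t\to0$.
\end{corollary}
\begin{proof}
The right hand side is homogeneous of degree $1-t$ in $Z$, so $G_{k,t}$ is constructible over $\QQ$. It inherits (P1), (P2), (P3) and (P8) from $G_k$ by the uniqueness of the solution, and (P9) by taking determinants. So Lemma~\ref{L:assemble}(c) and Proposition~\ref{P:LMI} apply.

The power mean $P_t(A)$ is the fixed point of $Z\mapsto\frac1k\sum_iZ\#_tA_i$. By (P10) for $G_k$ and Lemma~\ref{L:fixed} we have $G_{k,t}\leq P_t$, and then $P_t^\dagger\leq G_{k,t}$ by (P8). Both $P_t(A)$ and $P_t^\dagger(A)$ are bounded in $t$ and converge strongly to $\Lambda(A)$, see \cite{LP,LL2}.
\end{proof}

\section{Transcendence of the Karcher mean}\label{S:karcher}

\begin{definition}[Liouvillian function]
An analytic function of the real variable $a$ is \emph{Liouvillian} if its germ at some point belongs to the last member of a tower
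\[
\CC(a)=K_0\subseteq K_1\subseteq\cdots\subseteq K_n
\]
of fields of meromorphic germs, where $K_{j+1}=K_j(y_j)$ and, for each $j$, either $y_j$ is algebraic over $K_j$, or $y_j'\in K_j$, or $y_j'/y_j\in K_j$.
\end{definition}

We need the following case of Theorem~3 in \cite{Ax}.

\begin{theorem}[Ax]\label{T:Ax}
Let $L$ be a differential field with field of constants $\CC$. Let $x_1,\ldots,x_n\in L$ be linearly independent over $\QQ$ modulo $\CC$, and let $u_1,\ldots,u_n\in L\setminus\{0\}$ satisfy $u_j'=x_j'u_j$. Then $\CC(x_1,\ldots,x_n,u_1,\ldots,u_n)$ has transcendence degree at least $n+1$ over $\CC$.
\end{theorem}

We first reduce \eqref{eq:karcher} to a scalar equation. Fix $k\geq3$ and put $\beta=5/4$ and $\kappa=2/(k-2)$. Let $X$ be the Karcher mean in Theorem~\ref{T:karcher}. Conjugation by $\diag(1,-1)$ fixes $A(a)$ and exchanges $B_+$ and $B_-$. By uniqueness it fixes $X$. All the data have determinant $1$, so $X=\diag(e^x,e^{-x})$ for a real $x$. The matrices
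\[
N_\pm=X^{-1/2}B_\pm X^{-1/2}=\begin{bmatrix}\beta e^{-x}&\pm3/4\\ \pm3/4&\beta e^{x}\end{bmatrix}
\]
have eigenvalues $e^r$ and $e^{-r}$, where $r>0$ and $\cosh r=\beta\cosh x$. Therefore $\log N_\pm=\frac{r}{\sinh r}(N_\pm-(\cosh r)I)$, and the upper left entry of \eqref{eq:karcher} reads
\[
(k-2)(a-x)-2\beta r\,\frac{\sinh x}{\sinh r}=0.
\]
Put $u=e^x$ and $v=e^r$, and let the prime denote $d/da$. Wherever $x$ is differentiable, we obtain
\begin{gather}
u'=x'u,\qquad v'=r'v,\label{eq:K1}\\
v+v^{-1}=\beta(u+u^{-1}),\label{eq:K2}\\
(a-x)(v-v^{-1})=\kappa\beta r(u-u^{-1}).\label{eq:K3}
\end{gather}

In the next two lemmas the differential fields $F$ and $L$ contain $\CC(a,e^a)$ and have $\CC$ as their field of constants. A \emph{Karcher quadruple} in such a field is a solution $(u,v,x,r)$ of \eqref{eq:K1}--\eqref{eq:K3} with $u\neq0$ and $v\neq0,\pm1$.

\begin{lemma}\label{L:base}
{\rm(a)} If $u,v\in L\setminus\{0\}$ satisfy \eqref{eq:K2} and $u\notin\CC$, then $u-u^{-1}$ and $v-v^{-1}$ are linearly independent over $\CC$.

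{\rm(b)} If $L$ contains a Karcher quadruple, then $L$ has transcendence degree at least $3$ over $\CC$.
\end{lemma}
\begin{proof}
(a) The element $s=u+u^{-1}$ is transcendental over $\CC$. The squares of the two elements are $s^2-4$ and $\beta^2s^2-4$, and these are not proportional because $\beta^2\neq1$.

(b) If $u$ were constant, then so would be $v$, $x$ and $r$, and \eqref{eq:K3} with $v\neq\pm1$ would make $a$ constant. Hence $u\notin\CC$ and $x'\neq0$. Differentiating \eqref{eq:K2} gives $r'(v-v^{-1})=\beta x'(u-u^{-1})$. By (a), the quotient $r'/x'$ is not constant. So $x$ and $r$ are linearly independent over $\QQ$ modulo $\CC$, and Theorem~\ref{T:Ax} applies with $n=2$.
\end{proof}

\begin{lemma}\label{L:descent}
Let $F\subseteq L$ be algebraically closed differential fields. Suppose that $L$ is algebraic over $F(y)$, where $y\in L$ is transcendental over $F$, and that for some $\eta\in F$ either
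\[
\text{{\rm(E)}}\quad y'=\eta y\qquad\text{or}\qquad\text{{\rm(I)}}\quad y'=\eta.
\]
If $L$ contains a Karcher quadruple, then so does $F$.
\end{lemma}
\begin{proof}
Put $\tau=1/y$. The field of Puiseux series $\sum_qc_q\tau^q$ over $F$ is algebraically closed, so we may identify $L$ with the algebraic closure of $F(\tau)$ in it. We differentiate Puiseux series term by term, using $\tau'/\tau=-\eta$ in case (E) and $\tau'/\tau=-\eta\tau$ in case (I). This derivation agrees with the given one on $F(\tau)$, hence on $L$. Note that in case (I) the element $\eta$ is not the derivative of any $f\in F$, since otherwise $y-f$ would be a constant.

Let $(u,v,x,r)$ be a Karcher quadruple in $L$. Write
\[
u=u_0\tau^m(1+\varepsilon),\qquad v=v_0\tau^l(1+\delta),
\]
where $u_0,v_0\in F\setminus\{0\}$, $m,l\in\QQ$, and $\varepsilon,\delta$ contain only positive powers of $\tau$.

\emph{Step 1: the form of $x$ and $r$.} Let $\log(1+\varepsilon)$ be given by its power series, and put $\xi=x-\log(1+\varepsilon)=\sum_qc_q\tau^q$. By \eqref{eq:K1},
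\begin{equation}\label{eq:xi}
\xi'=u_0'/u_0+m\tau'/\tau.
\end{equation}
In case (E) this gives $(c_q\tau^q)'=0$ for $q\neq0$. As $c_q\tau^q\in L$, it lies in $\CC$, so $c_q=0$.

In case (I) the coefficient of $\tau^q$ in $\xi'$ is $c_q'-(q-1)\eta c_{q-1}$. For $q=1$ we get $c_1'=-m\eta$, which forces $m=0$. Thus
\[
c_q'=(q-1)\eta c_{q-1}\qquad\text{for all }q\neq0.
\]
Suppose that $c_q\neq0$ for some $q\notin\{-1,0\}$, and take the least such $q$. Then $(q-1)c_{q-1}=0$, so $c_q$ is constant. The relation $c_{q+1}'=q\eta c_q$ now exhibits $\eta$ as a derivative, which is impossible. Hence only $c_{-1}$ and $c_0$ can be nonzero, and $c_{-1}'=-2\eta c_{-2}=0$.

The same argument applies to $r$. So in both cases
\[
x=\lambda y+x_0+\log(1+\varepsilon),\qquad r=\mu y+r_0+\log(1+\delta)
\]
with $\lambda,\mu\in\CC$ and $x_0,r_0\in F$. Here $\lambda=\mu=0$ in case (E) and $m=l=0$ in case (I). Equation \eqref{eq:xi} and its analogue for $r$ become
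\begin{equation}\label{eq:lead}
\lambda\eta+x_0'=u_0'/u_0+m\tau'/\tau,\qquad \mu\eta+r_0'=v_0'/v_0+l\tau'/\tau.
\end{equation}

\emph{Step 2: $m=l=0$ also in case {\rm(E)}.} Comparing the negative powers of $\tau$ in \eqref{eq:K2} gives $|l|=|m|$. Suppose that $m\neq0$. The equations are invariant under $(v,r)\mapsto(v^{-1},-r)$, so we may assume that $l=m$. Then \eqref{eq:K2} gives $v_0=\beta u_0$ if $m<0$, and $v_0=u_0/\beta$ if $m>0$. In either case $r_0'=x_0'$ by \eqref{eq:lead}, and the leading term of $\beta(u-u^{-1})/(v-v^{-1})$ is $1$. So \eqref{eq:K3} yields $a-x_0=\kappa r_0$, and therefore $x_0'=1/(1+\kappa)=(k-2)/k$. By \eqref{eq:lead}, the element $(u_0\tau^m)^ke^{-(k-2)a}$ of $L$ is then a constant. Since $e^a\in F$, this makes $\tau$ algebraic over $F$, a contradiction.

\emph{Step 3: $\lambda=\mu=0$ also in case {\rm(I)}.} The pair $(u_0,v_0)$ satisfies \eqref{eq:K2}. If $u_0$ is constant, then so is $v_0$, and \eqref{eq:lead} says that $\lambda\eta$ and $\mu\eta$ are derivatives of elements of $F$. Hence $\lambda=\mu=0$. If $u_0$ is not constant, we compare the coefficients of $\tau^{-1}$ in \eqref{eq:K3} and get
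\[
-\lambda(v_0-v_0^{-1})=\kappa\beta\mu(u_0-u_0^{-1}).
\]
Again $\lambda=\mu=0$, this time by Lemma~\ref{L:base}(a).

\emph{Step 4: passing to constant terms.} We now have $m=l=\lambda=\mu=0$. By \eqref{eq:lead} and by taking the coefficients of $\tau^0$ in \eqref{eq:K2} and \eqref{eq:K3}, the quadruple $(u_0,v_0,x_0,r_0)$ satisfies \eqref{eq:K1}--\eqref{eq:K3} in $F$. It remains to exclude $v_0=\pm1$.

In that case $u_0+u_0^{-1}=\pm2/\beta$, so $u_0$ is a constant different from $\pm1$. Then $x_0$ is constant, and \eqref{eq:K3} gives $r_0=0$. Hence $r=\log(1+\delta)$ and $v=v_0(1+\delta)$, where $\delta\neq0$ because $v\neq\pm1$. So the leading term of $r/(v-v^{-1})$ is $v_0/2$. Dividing the original equation \eqref{eq:K3} by $v-v^{-1}$ and taking the coefficient of $\tau^0$, we get
\[
a-x_0=\tfrac12\kappa\beta v_0(u_0-u_0^{-1})\in\CC.
\]
This is impossible, since $x_0$ is constant and $a$ is not.
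\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:karcher}]
Suppose that the entry $u=e^x$ is Liouvillian on some interval. Then $x$, $r$ and $v$ are analytic there, and $v>1$. By \eqref{eq:K2} and \eqref{eq:K1} we can extend a tower containing $u$ by adjoining $v$, $x$ and $r$. We also adjoin $e^a$ to every field of the tower. This gives a tower of the same kind from $K_0=\CC(a,e^a)$ to a field $K_n$ containing a Karcher quadruple.

The derivation extends uniquely to an algebraic closure $L_n$ of $K_n$, and the field of constants is still $\CC$. Let $L_j$ be the algebraic closure of $K_j$ in $L_n$. For each $j$, either $L_{j+1}=L_j$ or Lemma~\ref{L:descent} applies to $L_j\subseteq L_{j+1}$. So $L_0$ contains a Karcher quadruple. But $L_0$ has transcendence degree $2$ over $\CC$, which contradicts Lemma~\ref{L:base}(b).

We turn to the two consequences. Let $N$ be a square matrix of any size with Liouvillian entries, and let $f$ be a power, the exponential or the logarithm. Pass to a subinterval on which the eigenvalues of $N$ are analytic and have constant multiplicities. By Hermite interpolation, the entries of $f(N)$ are rational functions of the entries of $N$, of its eigenvalues, and of the values of $f$ and its derivatives at the eigenvalues. So they are Liouvillian. Hence a finite formula for $\Lambda$ would make $u$ Liouvillian on some interval. Finally, a representation \eqref{eq:LMI} would make $u$ a semialgebraic function of $e^a$. On some interval $u$ would then be analytic and algebraic over $\CC(e^a)$, and again Liouvillian.
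\end{proof}

\end{document}
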